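\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\equal}{\buildrel {\rm def} \over {=} }
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\blank}{\vskip 1ex \noindent}
\newcommand{\qed}{\begin{flushright}Q.E.D.\end{flushright}}

\begin{document}

\title{Sharp exponents for the adiabatic invariant of the Klein Gordon
lattice in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a local adiabatic invariant for the Klein Gordon lattice
in any dimension, with estimates uniform in the number of sites. Let
$\eps$ be the coupling and $\beta$ the inverse temperature, and let
$\eta=\eps+\beta^{-1}$ be small. The stability time is at least
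$e^{c\Phi}$, where $\Phi=\eta^{-1}\log(e\beta\eta^2)$ if
$\beta\eta^2\ge1$ and $\Phi=\sqrt{\beta\log(e/(\beta\eta^2))}$
otherwise. In particular, the known stretching exponents $1/4$ and
$1/3$ are raised to $1/2$, with a further logarithmic gain. For the
chain we prove that $\Phi$ has the right order in both extreme regimes.
At fixed coupling no local invariant, whatever its degree, does better
than an explicit power of $\beta$. At very weak coupling the exponent
$\sqrt{\beta\log\beta}$ is optimal among the invariants which deform
the total action.
\end{abstract}

\section{Introduction}

A basic question in the perturbation theory of large Hamiltonian
systems is how long an approximate integral of motion survives when the
number of particles diverges at fixed temperature. Since arbitrarily
large local energies then occur somewhere in the system, one cannot
expect estimates valid for all initial data. One looks instead for
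estimates in the $L^2$ norm of the Gibbs measure.

For the Klein Gordon chain with coupling $\eps$, Carati and Maiocchi
\cite{CM} obtained in this way the stability time
$\exp(c(\eps+\beta^{-1})^{-1/4})$, for small $\eps$ and
$\beta>\eps^{-1}$. They also suggested that $1/\beta$ should be the
only relevant small parameter. Giorgilli, Paleari and Penati \cite{GPP}
improved the time to $\exp(c\beta^{1/3})$ for $\eps\le c\beta^{-2/3}$.
For $\beta\ge C\eps^{-3}$ they obtained a power of $\beta$, with an
exponent of order $\eps^{-1/2}$ in the preprint (the abstract of the
journal version has $\eps^{-1}$). At fixed $\eps$, Huveneers and
Lukkarinen \cite{HL} carried the construction up to the first resonance
which changes the number of phonons, whose order is about $1/\eps$, and
argued heuristically that this resonance governs the relaxation.

Here we prove a single estimate, valid in any dimension and with no
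relation between $\eps$ and $\beta$ (Theorem~\ref{t:main}). It gives
the time $\exp(c\sqrt{\beta\log\beta})$ where \cite{GPP} has
$\exp(c\beta^{1/3})$, and the time $\beta^{c/\eps}$ for
$\beta\ge\eps^{-3}$. We then ask whether one can go further, and prove
two converse results (Theorems~\ref{t:fixed} and~\ref{t:weak}). The
first shows that, for local invariants, the coupling cannot be removed
from the estimate. The second shows that the exponent
$\sqrt{\beta\log\beta}$ is due to actual resonances. We know of no
earlier bound of this kind for the model. Both results limit the
quality of adiabatic invariants; they do not prove that the system
thermalizes.

The construction uses the iterated averaging of Neishtadt \cite{Ne},
with norms adapted to extensive functions as in \cite{BFG,ADHH,GPP}.
The exact treatment of the quadratic part is an idea of \cite{GPP}, and
the use of complex times is in the spirit of \cite{Tr}. The
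probabilistic estimates rest on the inequalities of Brascamp and Lieb
\cite{BL}. The converse results go back to Poincar\'e's argument on
resonances and, for waves, to the obstruction of Zakharov and Schulman
\cite{ZS}. In order to use this obstruction we prove that the
scattering amplitudes of the chain vanish identically at no order.

The results are stated in Section~\ref{s:results}, and the proofs are
outlined in Section~\ref{s:scheme}. The invariant is constructed in
Section~\ref{s:constr} and estimated in Section~\ref{s:gibbs}.
Sections~\ref{s:fixed} and~\ref{s:weak} contain the converse results,
and Section~\ref{s:concl} lists what remains open. Three technical
lemmas are proved in the appendices.

\section{Stability estimate and its optimality}\label{s:results}

Let $\Lambda$ be a box of $\mathbb Z^d$ with $N$ sites and sides at
least $3$. Let $A$ be minus the discrete Laplacian on $\Lambda$, with
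periodic, fixed or free boundary conditions. The Hamiltonian is
\begin{equation}\label{e:ham}
H=\sum_{x\in\Lambda}h_x+\frac\eps2\,q\cdot Aq\ ,\qquad
h_x\equal\frac{p_x^2+q_x^2}2+\frac{q_x^4}4\ ,\qquad \eps>0\ .
\end{equation}
The model of \cite{CM} is the case $d=1$ with fixed ends, after the
canonical change $(q_x,p_x)\to(-1)^x(\kappa q_x,p_x/\kappa)$ with
$\kappa^4=1+2\eps$.

We write $\langle X\rangle$, $\|X\|$ and $\sigma_X$ for the mean, the
$L^2$ norm and the standard deviation of $X$ in the Gibbs measure,
which is proportional to $e^{-\beta H}\dif p\,\dif q$. Covariance and
correlation coefficient are denoted by $\Cov(X,Y)$ and $\rho_{X,Y}$,
and $X^\perp$ is the component of $X$ orthogonal to $1$ and $H$. The
Poisson bracket is $[\cdot,\cdot]$, so that $\dot X=[X,H]$. A
polynomial has \emph{range} at most $R$ if each of its monomials
involves sites at mutual distance at most $R$. The letters $c,C$ denote
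positive constants, which may change from line to line and never depend
on $N$.

Put $\eta\equal\eps+\beta^{-1}$ and
\begin{equation}\label{e:Phi}
\Phi\equal\begin{cases}
\eta^{-1}\log(e\beta\eta^2)&\mbox{if }\beta\eta^2\ge1\ ,\\[2pt]
\sqrt{\beta\log\big(e/(\beta\eta^2)\big)}&\mbox{if }\beta\eta^2<1\ .
\end{cases}
\end{equation}
Uniformly in $\beta$ one has
\begin{equation}\label{e:Phi2}
\Phi\ge\sqrt{\eta^{-1}\log(1/\eta)}\ ,\qquad
\Phi/\log\beta\to\infty\quad\mbox{as }\eta\to0\ .
\end{equation}
Indeed, in the first case $\Phi\ge1/\eta$ and
$\log\beta\le\eta\Phi(1+2\log(1/\eta))$. In the second case
$\Phi\ge\sqrt\beta$, and at fixed $\eta$ the function $\Phi$ increases
with $\beta\in[\eta^{-1},\eta^{-2}]$.

We shall compare the invariant with the first order resonant normal
form
$$
\Theta\equal\frac\eps4\left(q\cdot Aq+p\cdot Ap\right)
+\frac3{32}\sum_x\left(p_x^2+q_x^2\right)^2\ .
$$

\begin{theorem}[Estimate on the adiabatic invariant]\label{t:main}
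There exist $\eta^*,c,C>0$, depending only on $d$, with the following
property. If $\eta<\eta^*$, there is a polynomial $\bar X$,
uncorrelated with $H$ and of degree and range at most $\Phi$, such that
\begin{equation}\label{e:main}
\frac{\|[\bar X,H]\|}{\sigma_{\bar X}}\le\eps\,e^{-c\Phi}\equal
\frac1{\bar t}\ ,\qquad
\|\bar X-\Theta^\perp\|\le\frac{C}{\log(1/\eta)}\,
\sigma_{\Theta^\perp}\ .
\end{equation}
For periodic boundary conditions $\bar X$ is translation invariant.
\end{theorem}
\textbf{Remark.} By (\ref{e:Phi2}),
$\bar t\ge\exp\big(c\sqrt{\eta^{-1}\log(1/\eta)}\big)$, to be compared
with $\exp(c\eta^{-1/4})$ in \cite{CM}. Some locality requirement is
indispensable in such a statement, because $(H^2)^\perp$ is an exact
integral uncorrelated with $H$.

\blank
Let $X_t$ be the evolution of $X$, and let $C_X(t)\equal\rho_{X_t,X}$.
As in \cite{CM}, the invariance of the measure gives
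$\|X_t-X\|\le|t|\,\|[X,H]\|$ and $1-C_X(t)=\|X_t-X\|^2/2\sigma_X^2$.
The Chebyshev and triangle inequalities then yield
\begin{corollary}
Under the hypothesis of Theorem~\ref{t:main}, for all $t$ and all
$u>0$,
$$
\mathbf P\left(|\bar X_t-\bar X|\ge u\,\sigma_{\bar X}\right)\le
\frac{t^2}{u^2\bar t^{\,2}}\ ,\qquad
C_{\bar X}(t)\ge1-\frac{t^2}{2\bar t^{\,2}}\ ,
$$
$$
C_{\Theta^\perp}(t)\ge1-\frac C{\log^2(1/\eta)}
-C\,\frac{t^2}{\bar t^{\,2}}\ .
$$
\end{corollary}

The converse results concern the periodic chain, whose dispersion
relation is $\omega(k)=\sqrt{1+4\eps\sin^2(k/2)}$. Let $n_\eps$ be the
least $n\ge1$ for which there are signs
$\varsigma_1,\dots,\varsigma_{2n+2}$, with $\sum\varsigma_i\ne0$, such
that $\sum\varsigma_i\omega(k_i)$ takes both signs on the torus
$\sum k_i=0 \pmod{2\pi}$. One has
\begin{equation}\label{e:neps}
n_\eps\ge2\ ,\qquad \eps^{-1}<n_\eps<\eps^{-1}+3\ .
\end{equation}
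The first bound follows from $\omega(k+k')\le\omega(k)+\omega(k')$, and
the second from $1\le\omega<1+2\eps$. For the third, take $n$ even with
$n\sqrt{1+4\eps}>n+2$, which holds if $n\ge\eps^{-1}+1$, and take $n+2$
positive signs and $n$ negative ones. The sum is positive if all the
$k_i$ vanish, and negative if those with negative sign are moved to
$\pi$.

\begin{theorem}[Optimality at fixed coupling]\label{t:fixed}
Consider the periodic chain with any $\eps>0$. Let $G$ be the sum of
the translates of a monomial of degree $s_0$. There is $C=C(\eps,s_0)$
such that, for $\beta\ge1$, $R\ge2$ and $N>3(R+1)$, every polynomial
$X$ of range at most $R$ and uncorrelated with $H$ satisfies
\begin{equation}\label{e:fixed}
|\Cov(X,G)|\le R^C\sqrt N\,\beta^{-s_0/2}
\left(\beta^{-1}\sigma_X+\beta^{n_\eps}\|[X,H]\|\right)\ .
\end{equation}
In particular, with $C=C(\eps)$ and for nonconstant $X$,
\begin{equation}\label{e:fixed2}
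\frac{\|[X,H]\|}{\sigma_X}\ge\beta^{-n_\eps}
\left(R^{-C}|\rho_{X,\Theta^\perp}|-\beta^{-1}\right)\ .
\end{equation}
\end{theorem}
\textbf{Remark.} There is no restriction on the degree of $X$. At fixed
small $\eps$, the invariant of Theorem~\ref{t:main} has range
$O(\log\beta)$, correlation with $\Theta^\perp$ close to $1$, and ratio
at most $\beta^{-c/\eps}$. By (\ref{e:fixed2}), every invariant with
range $\beta^{o(1)}$ and a nonvanishing correlation with $\Theta^\perp$
has ratio at least $\beta^{-n_\eps-o(1)}$. Thus $\Phi$ has the right
order. A stretched exponential in $\beta$ is impossible even if the
range is allowed to be a small power of $\beta$.

The power $n_\eps$ itself matches the construction of \cite[Claim 2]{HL}.
Away from threshold values of $\eps$, that construction gives a
polynomial with exponentially decaying coefficients, whose quadratic
part is the number of phonons and whose bracket with $H$ is homogeneous
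of degree $2n_\eps+2$.

\begin{theorem}[Optimality at weak coupling]\label{t:weak}
Consider the periodic chain. There are absolute constants $\beta^*,C$
with the following property. Let $\beta>\beta^*$, $M\ge1$, and let $F$
be a real polynomial with $|F'|\le M$ and $|F''|\ge1/2$ on
$[0,\beta^{-1/3}]$. There is $\eps_0=\eps_0(\beta,M,F)>0$ such that,
for $\eps<\eps_0$ and all $N\ge6$, every polynomial $X$ with
$\sigma_{X-\sum_xF(h_x)}\le\eps M\sqrt N$ satisfies
\begin{equation}\label{e:weak}
\|[X,H]\|\ge\eps\sqrt N\,M^{-1}
\exp\left(-C\sqrt{\beta\log\beta}\right)\ .
\end{equation}
\end{theorem}
\textbf{Remark.} We shall have $\bar X=-\hat X^\perp$, where, for
$\eps\le1/\beta$, the polynomial $\hat X$ belongs to this class with
$M$ an absolute constant, and
$\|[\hat X,H]\|\le\eps\sqrt N\exp(-c\sqrt{\beta\log\beta})$. So the two
estimates differ only by the constant in the exponent.

\section{Scheme of the proofs}\label{s:scheme}

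We write $H=I+Z+W$, where the flow of $I$ is $2\pi$--periodic and $Z$
commutes with $I$. If $\beta\eta^2\ge1$, then $I+Z$ is the harmonic
lattice and $I$ is the number of phonons. Otherwise $I+Z$ describes the
uncoupled anharmonic oscillators and $I$ is the sum of their actions.

Suppose that, at amplitudes of size $r$, the perturbation $W$ stays
smaller than $1/\tau$ when it is transported by the flow of $Z$ for
complex times $|t|\le\tau$. Then averaging produces an invariant up to
an error $e^{-c\tau}$. We truncate it at a degree of order $\tau$. For
polynomials of such a degree, the Gibbs measure acts like the amplitude
$r^2=\tau/\beta$. The largest $\tau$ compatible with these two
requirements is of order $\Phi$.

For Theorem~\ref{t:fixed} we convolve $X$ with the Gibbs measure. The
Taylor coefficients of low degree of the result solve approximately the
equations of a formal integral. The resonances of order at most
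$n_\eps$ then force its quadratic part to be close to a multiple of
that of $H$.

For Theorem~\ref{t:weak} we test $[X,H]$ against a function supported
near the resonance $j:(j+2)$ between two neighbours. This resonance
requires an energy of order $1/j$, which has probability
$e^{-O(\beta/j)}$, and its strength is $e^{-O(j\log j)}$. The two
effects balance for $j$ of order $\sqrt{\beta/\log\beta}$.

\section{Construction of the adiabatic invariant}\label{s:constr}

Let $z=(z_u)$ be the list of the $2N$ coordinates. We consider formal
series $f=\sum_mc_mz^m$ with $|m|\ge2$, and denote by $f_s$ the part of
degree $s$. Put $\ell(m)\equal|m|-2+\mathrm{diam}(m)$, where
$\mathrm{diam}(m)$ is the diameter of the set of sites in $z^m$. Given
$r\in(0,1]$, define for $\alpha\in[0,1]$
$$
\|f\|_\alpha\equal\max_u\sum_mm_u\,|c_m|\,r^{|m|-2}e^{\alpha\ell(m)}\ .
$$
For $0<\delta\le\alpha$ one has
\begin{equation}\label{e:bracket}
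\|[f,g]\|_{\alpha-\delta}\le\frac6\delta\,\|f\|_\alpha\|g\|_\alpha\ .
\end{equation}
To see this, let $\bar v$ label the coordinate conjugate to $z_v$. The
bracket $[z^m,z^{m'}]$ is a sum over $v$ of monomials $z^{m''}$ with
coefficients $\pm m_vm'_{\bar v}$. They satisfy $|m''|=|m|+|m'|-2$,
$\ell(m'')\le\ell(m)+\ell(m')$ and $m''_u\le m_u+m'_u$. In the term
containing $m_u$, the sum over $m'$ is bounded by the norm of $g$, and
the sum over $v$ gives a factor $|m|$. Since
$|m|e^{-\delta(|m|-2)}\le3/\delta$, this term contributes at most half
of the r.h.s. The other term is symmetric.

Let $I$ and $Z$ be two series with $[I,Z]=0$, and put
$$
U_{\theta,t}\equal\exp\left(\theta[\cdot,I]+t[\cdot,Z]\right)\ .
$$
Brackets never lower the degree, so $U_{\theta,t}$ is well defined on
formal series, is entire in $(\theta,t)$ and preserves brackets. Given
$\tau>0$, let
$$
|f|_\alpha\equal\sup_{\theta\in\mathbb R,\ t\in\mathbb C,\ |t|\le\alpha\tau}
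\|U_{\theta,t}f\|_\alpha\ ,\qquad
\overline f\equal\frac1{2\pi}\int_0^{2\pi}U_{\theta,0}f\,\dif\theta\ .
$$
The following lemma is proved in Appendix~\ref{a:aver}.

\begin{lemma}\label{l:aver}
Let $H=I+Z+W$, with $I,Z,W$ real, $[I,Z]=0$, $U_{2\pi,0}$ equal to the
identity and $\|I\|_1\le C$. Assume $\mu\equal|W|_1\le1/\tau$. If
$\tau$ is large enough, there is a real series $Y$ such that
$$
\|[I+Y,H]\|_{1/2}\le C\mu e^{-c\tau}\ ,\qquad
\|Y-W+\overline W\|_{1/2}\le C\mu/\tau\ .
$$
It is invariant under any lattice symmetry which preserves $I,Z,W$.
\end{lemma}

We apply it with
\begin{equation}\label{e:param}
\tau=c_1\Phi\ ,\qquad r^2=\tau/\beta\ .
\end{equation}
By (\ref{e:Phi}) and (\ref{e:Phi2}), $\tau\to\infty$ and $r\to0$ as
$\eta\to0$.

\begin{lemma}\label{l:split}
If $c_1$ and then $\eta$ are small enough, the Hamiltonian
(\ref{e:ham}) has a splitting which satisfies the hypotheses of
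Lemma~\ref{l:aver}, with $\mu\le C\eps\beta$. Moreover
$E\equal\Theta-Z-\overline W$ is an even series, and
\begin{equation}\label{e:E}
\|E_2\|_0\le C\eps^2\ ,\quad\|E_4\|_0\le C\eps r^2\ ,\quad
\|E-E_2-E_4\|_0\le Cr^4\ .
\end{equation}
\end{lemma}
\textbf{Proof.} Put $y=\beta\eta^2\ge1/\beta$. The constants $C$ below
do not depend on $c_1$.

\blank\emph{First case: $y\ge1$.} Here $\eps\ge\eta/2$, so that
$\eps\beta\ge1$. With $\Omega=(1+\eps A)^{1/2}$ we take
$$
I=\tfrac12\left(p\cdot\Omega^{-1}p+q\cdot\Omega q\right),\quad
W=\tfrac14\sum_xq_x^4\ ,\quad Z=H-I-W\ .
$$
Then $[I,Z]=0$ and
$$
U_{\theta,t}\,q=\cos\big(\theta+t(\Omega-1)\big)\,q+
\Omega^{-1}\sin\big(\theta+t(\Omega-1)\big)\,p\ .
$$
The matrix norm $\max_x\sum_{x'}|K_{xx'}|e^{\mathrm{dist}(x,x')}$ is
submultiplicative and is bounded on $A$. By the binomial series,
$\Omega^{\pm1}-1$ has norm $O(\eps)$. Hence $\|I\|_1\le C$, and the two
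symmetric matrices in the last formula have norm at most
$Ce^{C\eps\tau}$. We insert them in $W$, and bound the diameter of a
monomial by the sum of the distances of its factors from $x$. This
gives $\mu\le Cr^2e^{C\eps\tau}$, so that
$$
\mu\tau\le C\,c_1^2\,\frac{\log^2(ey)}y\,(ey)^{Cc_1}\le1
$$
for all $y\ge1$, if $c_1$ is small. Finally, (\ref{e:E}) follows from
$$
Z=\tfrac12\,p\cdot(1-\Omega^{-1})p+\tfrac12\,q\cdot(\Omega^2-\Omega)q\ ,
\qquad
\overline W=\tfrac3{32}\sum_x\big(q_x^2+(\Omega^{-1}p)_x^2\big)^2\ .
$$

\blank\emph{Second case: $y<1$.} Let $2\pi J(h)$ be the area enclosed
by the orbit of energy $h$ of a single oscillator. The substitution
$u=q\sqrt{1+q^2/2}$ shows that $J$ is analytic at $0$, with
$J(h)=h-\frac38h^2+O(h^3)$. The frequency is
$\nu(h)=1/J'(h)=1+\frac34h+O(h^2)$. We take
$$
I=\sum_xJ(h_x)\ ,\qquad Z=\sum_x\big(h_x-J(h_x)\big)\ ,\qquad
W=\frac\eps2\,q\cdot Aq\ .
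$$
Clearly $[I,Z]=0$ and $\|I\|_1\le C$. Let $Q(\theta,z_x)$, with
$z_x=(q_x,p_x)$, be the $q$ component of the flow of $J(h_x)$. This
flow is $2\pi$--periodic, and
$$
U_{\theta,t}\,q_x=Q\big(\theta+t(\nu(h_x)-1),z_x\big)\ .
$$
Its vector field is a rotation plus $O(|z_x|^3)$. So, in any direction
of complex time, $|z_x|$ grows at a rate at most $|z_x|+C|z_x|^3$. We
integrate this inequality first over a real time in $[0,2\pi]$ and then
over an imaginary time. It follows that $Q$ is holomorphic, with
$|Q|\le C|z_x|e^{|\mathrm{Im}\,\theta|}$, as long as
$|z_x|e^{|\mathrm{Im}\,\theta|}\le c$.

On the polydisc of radius $2er$ one has
$|t(\nu(h_x)-1)|\le C\tau r^2$. Hence
$|U_{\theta,t}q_x|\le Cre^{C\tau r^2}$ there, provided
$r^2e^{C\tau r^2}$ is small. The Cauchy inequalities then give
$\mu\le C\eps e^{C\tau r^2}$. Now $\tau r^2=c_1^2\log(e/y)$, and both
$\eps\tau$ and $r^2$ are at most $\eta\tau$, while
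$$
\eta\tau e^{C\tau r^2}=c_1\sqrt{y\log(e/y)}\,(e/y)^{Cc_1^2}\le Cc_1\ .
$$
For small $c_1$ this proves the proviso and $\mu\tau\le1$. It also
gives $\mu\le C\eps\beta$, since $e/y\le e\beta$.

As for (\ref{e:E}), the series $Z$ starts with
$\frac3{32}\sum(p_x^2+q_x^2)^2$, and $\overline W$ starts with
$\frac\eps4(q\cdot Aq+p\cdot Ap)$. Both $Z$ and $\overline W/\eps$ are
sums of even functions of one or two neighbouring sites, analytic on a
fixed ball.
\qed

We now truncate. Let $D=\lfloor\tau/20\rfloor$, and let $\Pi$ retain
the monomials with $\ell(m)\le D$. Put $\hat I=\Pi I$ in the first
case. In the second case put $\hat I=\sum_xJ_D(h_x)$, where $J_D$ is
the Taylor polynomial of $J$ of degree $D$. Define
$$
\hat X\equal\hat I+\Pi Y\ .
$$
The polynomials $\hat X$ and $[\hat X,H]$ have degree and range at most
$4D+2\le\tau/4$. We have $\|Y\|_{1/2}\le C\mu$ and
$\|I-\hat I\|_1\le C$, and all the discarded monomials have
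$\ell(m)>D$. Therefore
\begin{equation}\label{e:tails}
\|Y-\Pi Y\|_{1/4}\le C\mu e^{-D/4}\ ,\qquad
\|I-\hat I\|_{1/4}\le Ce^{-D/4}\ .
\end{equation}
In the second case $[I-\hat I,H]=[I-\hat I,W]$, with $\|W\|_1\le C\eps$.
In the first case $1\le\eps\beta$. In both cases (\ref{e:bracket}) and
Lemma~\ref{l:aver} give
\begin{equation}\label{e:dot}
\|[\hat X,H]\|_0\le C\eps\beta\,e^{-c\tau}\ .
\end{equation}
Since $I+Y-H=Y-W-Z$ and $\mu\le1/\tau$, they also give
\begin{equation}\label{e:first}
\|\hat X-H+\Theta-E\|_0\le C\tau^{-2}\ .
\end{equation}

\section{Estimates in the Gibbs measure}\label{s:gibbs}

The Hessian of $\beta H$ is bounded from below by $\beta$, and the
measure is even. Theorems 4.1 and 5.1 of \cite{BL} then state that
\begin{equation}\label{e:BL}
\sigma_f^2\le\beta^{-1}\langle|\nabla f|^2\rangle\ ,\qquad
\langle z_u^{2k}\rangle\le(2k-1)!!\,\beta^{-k}\ .
\end{equation}
Since $(2k-1)!!\le k^k$, H\"older's inequality gives
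$\|z^m\|\le(|m|/\beta)^{|m|/2}$.

\begin{lemma}\label{l:var}
Let $r^2=\tau/\beta$ and $s_0\in\{2,4,6\}$. If all the monomials of $f$
have degree between $s_0$ and $\tau/4$, then
$\sigma_f\le C\sqrt N\beta^{-1}\tau^{1-s_0/2}\|f\|_0$.
\end{lemma}
\textbf{Proof.} For each $u$ one has
$\|\partial_uf_s\|\le r^{2-s}(s/\beta)^{(s-1)/2}\|f\|_0$. So, by
(\ref{e:BL}),
$\sigma_{f_s}\le\sqrt{2Ns}\,\beta^{-1}(s/\tau)^{s/2-1}\|f\|_0$. Now sum
over $s$, using $(s/\tau)^{s/2-1}\le(s/\tau)^{s_0/2-1}2^{s_0-s}$.
\qed

\begin{lemma}\label{l:theta}
For all $\eps$ and $\beta$ one has
$\sigma_{\Theta^\perp}\ge c\sqrt N\,\eta/\beta$.
\end{lemma}
\textbf{Proof.} The momenta are independent Gaussian variables,
independent of $q$. Consider the functions $p_xp_{x'}$, for
neighbouring $x,x'$, and $p_x^4-6p_x^2/\beta+3/\beta^2$. They are
orthogonal to each other, to $1$ and to $H$, and their squared norms
are $\beta^{-2}$ and $24\beta^{-4}$. The components of $\Theta$ along
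them have coefficients $-\eps/2$ and $3/32$. Bessel's inequality
concludes the proof.
\qed

\noindent\textbf{Proof of Theorem~\ref{t:main}.} Put
$\bar X\equal-\hat X^\perp$. Since $[\hat X,H]$ has zero mean,
(\ref{e:dot}) and Lemma~\ref{l:var} give
\begin{equation}\label{e:dot2}
\|[\bar X,H]\|=\|[\hat X,H]\|\le C\eps\sqrt N\,e^{-c\tau}\ .
\end{equation}
Next, $\Theta^\perp-\bar X=P^\perp$, where $P=\hat X-H+\Theta$ has
degree at most $\tau/4$. We discard the higher degrees in (\ref{e:E})
and (\ref{e:first}), and apply Lemma~\ref{l:var} to each piece:
$$
\sigma_P\le C\frac{\sqrt N}\beta\left(\eps^2+\frac{\eps r^2}\tau
+\frac{r^4}{\tau^2}+\frac1{\tau^2}\right)
\le C\frac{\sqrt N}\beta\left(\eta^2+\tau^{-2}\right)
\le C\frac{\sqrt N}\beta\,\frac\eta{\log(1/\eta)}\ .
$$
The last step uses (\ref{e:Phi2}). With Lemma~\ref{l:theta}, this is
the second inequality in (\ref{e:main}), and it implies
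$\sigma_{\bar X}\ge c\sqrt N\beta^{-2}$. The ratio in (\ref{e:main}) is
thus at most $C\eps\beta^2e^{-c\tau}$. By (\ref{e:Phi2}), the factor
$C\beta^2$ is absorbed by decreasing $c$.
\qed

This also justifies the remark after Theorem~\ref{t:weak}. For
$\eps\le1/\beta$ we are in the second case, $\Phi$ is of order
$\sqrt{\beta\log\beta}$, and $J_D''=-\frac34+O(h)$ uniformly in $D$.
Moreover $\sigma_{\Pi Y}\le C\sqrt N\mu/\beta\le C\eps\sqrt N$.

\section{Optimality at fixed coupling}\label{s:fixed}

In this section the constants may depend on $\eps$ and on the finitely
many degrees which appear explicitly. They do not depend on the degree
of $X$. Since $R\ge2$, a constant can be absorbed in $R^C$.

We rescale $z$ by $\sqrt\beta$ and put $\lambda=1/\beta$. The
Hamiltonian becomes $H=H_2+\frac\lambda4\sum q_x^4$, the measure is
proportional to $e^{-H}$, and the time derivative is
$L=L_0+\lambda L_1$, with $L_1=-\sum q_x^3\partial_{p_x}$. We denote by
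$|F|_\infty$ the largest modulus of a coefficient of a polynomial $F$.
The algebraic part of the proof is

\begin{lemma}\label{l:rigid}
Let $F$ be a translation invariant polynomial of range at most $R$,
with $N>3(R+1)$.
\begin{itemize}
\item[i)] For $s\ge1$, $s\ne2$, one has
$|F_s|_\infty\le R^C|L_0F_s|_\infty$.
\item[ii)] With $\gamma=\partial^2_{p_0}F(0)$, one has
$$|F_2-\gamma H_2|_\infty\le R^C\max_{0\le j\le n_\eps}
\lambda^{-j}|(LF)_{2j+2}|_\infty\ .$$
\end{itemize}
\end{lemma}

\subsection{Resonances and amplitudes}

Consider the points $P=(k,w)$ with $k\in\mathbb R/2\pi\mathbb Z$ and
$w=\pm\omega(k)$, and let $v(P)=\dif w/\dif k$. A \emph{resonance} is an
$s$--tuple of such points with $\sum k_i=0$ and $\sum w_i=0$, where
$s\ge6$ is even. We call it \emph{regular} if $v(P_{s-1})\ne v(P_s)$.
Near a regular resonance, the resonances form an analytic manifold with
coordinates $k_1,\dots,k_{s-2}$.

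For $S\subset\{1,\dots,s\}$ with $|S|$ odd and $3\le|S|\le s-3$, put
$$
k_S=\sum_{i\in S}k_i\ ,\qquad w_S=\sum_{i\in S}w_i\ ,\qquad
D_S=\omega(k_S)^2-w_S^2\ .
$$
At a resonance $D_S=D_{S^c}$. Consider the trees with leaves
$1,\dots,s$ whose other vertices all have valence four. Each internal
edge $e$ of such a tree splits the leaves into two sets $S,S^c$, and we
put $D_e=D_S$. Define
$$
\mathcal A\equal\sum_{\rm trees}\ \prod_eD_e^{-1}\ ,\qquad
\Psi\equal\mathcal A\,\prod_SD_S^2\ .
$$
The function $\Psi$ is a polynomial in the $D_S$, and vanishes whenever
one of them does. The next two lemmas are proved in
Appendix~\ref{a:tech}.

\begin{lemma}\label{l:ampl}
The function $\Psi$ does not vanish identically on the resonances near
any regular resonance.
\end{lemma}

\begin{lemma}\label{l:interp}
Let $\psi\not\equiv0$ be analytic in a neighbourhood of a closed cube.
There is $C$ such that, for all $\phi$ of class $C^2$ on the cube and
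all $\varrho\in(0,1)$,
$$
\|\phi\|_{C^1}\le C\left(\varrho^{-C}\sup|\psi\phi|
+\varrho\,\|\phi\|_{C^2}\right)\ .
$$
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{l:rigid}.} Since $N>3(R+1)$, we
may regard $F$ and $LF$ as formal sums on $\mathbb Z$. So $F$ is the
sum of the translates of a polynomial $\varphi$, which we call a
density of $F$.

Let $\xi_1,\dots,\xi_s$ be commuting symbols with $\xi_i^2=0$. Given
$P_1,\dots,P_s$ with $\sum k_i=0$, let $\hat F_s(P_1,\dots,P_s)$ be the
coefficient of $\xi_1\cdots\xi_s$ in $\varphi_s$, evaluated at
$(q_x,p_x)=\sum_j\xi_j(1,-iw_j)e^{ik_jx}$. Since the total wave number
vanishes, this does not depend on the choice of the density. The
vectors $(1,\pm i\omega(k))$ form a basis of $\mathbb C^2$, uniformly
in $k$. Fourier inversion therefore gives
\begin{equation}\label{e:symbol}
|F_s|_\infty\le C\sup|\hat F_s|\ ,\qquad
\|\hat F_s\|_{C^2}\le R^C|F_s|_\infty\ .
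\end{equation}
Moreover $\widehat{L_0F_s}=-i(\sum w_j)\hat F_s$.

\blank\emph{Part i).} For $s=1$ one has $|w_1|=1$, and the claim is
clear. For $s\ge3$ and fixed signs, $\sum w_j$ is not identically zero.
Otherwise $v(P_1)=v(P_2)$ for all $k_1,k_2$, and $\omega'$ would be
constant. Lemma~\ref{l:interp} with $\psi=\sum w_j$ and
(\ref{e:symbol}) give
$$
|F_s|_\infty\le R^C\left(\varrho^{-C}|L_0F_s|_\infty
+\varrho\,|F_s|_\infty\right)\ .
$$
Choose $\varrho=R^{-C}/2$.

\blank\emph{Part ii).} Replacing $F(z)$ by $\lambda F(z/\sqrt\lambda)$
and subtracting $\gamma H$, we may assume $\lambda=1$ and $\gamma=0$.
Put $M=|F_2|_\infty$ and
$\delta=\max_{j\le n_\eps}|(LF)_{2j+2}|_\infty$. Define
$$
g(P)\equal\hat F_2(P,-P)/w\ ,\qquad\mbox{so that }g(-P)=-g(P)\ .
$$
We claim that, at every resonance with $6\le s\le2n_\eps+2$,
\begin{equation}\label{e:ZS}
\Big|\Psi\,\sum_{j=1}^sg(P_j)\Big|\le R^C\delta\ .
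\end{equation}
This is a quantitative form of the obstruction of \cite{ZS}. We derive
it by an expansion in nilpotent parameters, as in \cite{RS}. We may
assume that no $D_S$ vanishes.

We solve $\ddot q+(1+\eps A)q=-q^3$ on $\mathbb Z$ in the form
$q=\sum_Sq_S\prod_{j\in S}\xi_j$, with $|S|$ odd and
$q_{\{j\}}=e^{i(k_jx-w_jt)}$. The source in the equation for $q_S$ is
$-6\sum q_{S_1}q_{S_2}q_{S_3}$, summed over the partitions of $S$ into
three odd sets. For $3\le|S|\le s-3$ we take
$$
q_S=u_Se^{i(k_Sx-w_St)}\ ,\qquad
u_S=-6D_S^{-1}\sum u_{S_1}u_{S_2}u_{S_3}\ ,\qquad u_{\{j\}}=1\ .
$$
If $S$ is the complement of $\{j\}$, iterating this recursion generates
every tree once. The source is then $b\mathcal Ae^{-i(k_jx-w_jt)}$,
with $b=(-6)^{s/2-1}$. It is resonant, and we take
$$
q_S=\frac{b\mathcal A}{2iw_j}\,t\,e^{-i(k_jx-w_jt)}\ .
$$

Put $p=\dot q$, and consider the coefficient of $\xi_1\cdots\xi_s$ in
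$\varphi(q(t),p(t))$. It is a sum over the partitions of
$\{1,\dots,s\}$ into odd sets. The oscillating factors cancel, because
$\sum w_j=0$. Only the partitions $\{j\}\cup\{j\}^c$ produce a
dependence on $t$, and they involve only $F_2$. Hence the time
derivative of the coefficient is $(b\mathcal A/2i)\sum_jg(P_j)$.

The same derivative is the coefficient of $\xi_1\cdots\xi_s$ in a
density of $LF$, evaluated at $t=0$. This is a sum of at most $R^C$
terms. Each term is a coefficient of $LF$ of even degree at most $s$,
times a bounded factor, divided by a product of $D_S$ with distinct
sets $S$. Multiplying by $\prod D_S^2$ proves (\ref{e:ZS}).

By Lemmas~\ref{l:ampl} and~\ref{l:interp}, on a coordinate cube around
any regular resonance we get
\begin{equation}\label{e:func}
\Big\|\sum_jg(P_j)\Big\|_{C^1}\le\delta'\equal
R^C\left(\varrho^{-C}\delta+\varrho M\right)\ .
\end{equation}
Only finitely many cubes will be used, and they depend only on $\eps$.

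We now differentiate (\ref{e:func}), as is customary for collision
invariants (see \cite{Sp}). Let $f(k)=g(k,\omega(k))$, and fix
$k_5,k_6$ with $\omega'(k_5)\ne\omega'(k_6)$. Define $\alpha,\kappa$ by
$f'(k_j)=\alpha+\kappa\omega'(k_j)$ for $j=5,6$. Take $P_1,P_5,P_6$ on
the positive branch, with $k_1=k$ arbitrary, and take $P_2=-P_1$,
$P_3=-P_5$, $P_4=-P_6$. This is a compact family of regular resonances
with $s=6$, which is allowed because $n_\eps\ge2$. Vary $k_1$ at unit
speed on the resonant manifold, keeping $k_2,k_3,k_4$ fixed. Then
$$
\dot k_5+\dot k_6=-1\ ,\qquad
\omega'(k_5)\dot k_5+\omega'(k_6)\dot k_6=-\omega'(k)\ .
$$
So the derivative of $\sum g(P_j)$ is $f'(k)-\alpha-\kappa\omega'(k)$,
and this is $O(\delta')$ for all $k$. Integration over a period gives
$\alpha=O(\delta')$. Hence, for some constant $\kappa'$,
$$
g(P)=\kappa w+\kappa'\,\mathrm{sgn}\,w+O(\delta')\ .
$$

It remains to bound $\kappa'$ and $\kappa$. For $s=2n_\eps+2$ there are
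signs, with nonzero sum, for which the zero set of $\sum w_j$
disconnects the torus $\sum k_j=0$. The points where all the $v(P_j)$
coincide form an analytic set of dimension at most one, because $v$
takes each value finitely many times. Such a set cannot disconnect a
torus of dimension $s-1\ge5$. So, after relabelling, there is a regular
resonance with $\sum\mathrm{sgn}\,w_j\ne0$. There (\ref{e:func}) gives
$\kappa'=O(\delta')$.

Now $\hat H_2(P,-P)=2w^2$, while $\hat H_2$ vanishes when $w_1=w_2$.
When $w_1=w_2$ we also have $|\hat F_2|\le R^C\delta$, since
$L_0F_2=(LF)_2$ and $|w_1+w_2|\ge2$. By (\ref{e:symbol}),
$|F_2-\frac\kappa2H_2|_\infty\le C\delta'$. The coefficient of $p_0^2$
in $F_2$ vanishes, so $\kappa=O(\delta')$ and $M\le C\delta'$. Taking
for $\varrho$ a large negative power of $R$, we get $M\le R^C\delta$.
\qed

\subsection{Proof of Theorem~\ref{t:fixed}}

Averaging $X$ over the translations preserves its range and its
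covariances with $G$ and $H$. It increases neither $\sigma_X$ nor
$\|LX\|$. So we assume $X$ translation invariant, with
$\langle X\rangle=0$. Put $\fs=\|X\|/\sqrt N$, $\fd=\|LX\|/\sqrt N$ and
$$
b_{n,s}\equal\max_{|m|=n,\ |m'|=s}
\big|\langle z^m\,\partial^{m'}X\rangle\big|\ ,\qquad
a_s\equal b_{0,s}\ .
$$
In the rescaled variables, the claim (\ref{e:fixed}) follows from
\begin{equation}\label{e:goal}
b_{s_0,0}\le R^C\left(\lambda\fs+\lambda^{-n_\eps}\fd\right)\ .
\end{equation}

We start with two preliminary bounds. Integration by parts gives
$\langle z^m\partial^{m'}X\rangle=\langle XP\rangle$, where $P$ is a
polynomial of bounded degree, with a bounded sum of the moduli of its
coefficients. By translation invariance, this equals $N^{-1}$ times the
covariance of $X$ with the sum of the translates of $P$. That sum has
variance $O(N)$ by (\ref{e:BL}). The same argument applies to $LX$, so
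\begin{equation}\label{e:apriori}
b_{n,s}\le C\fs\ ,\qquad|\langle\partial^{m'}LX\rangle|\le C\fd\ .
\end{equation}
Next, let $\Gamma=(1+\eps A)^{-1}$, which has nonnegative entries and
row sums equal to $1$. For any polynomial $f$,
$$
\langle p_xf\rangle=\langle\partial_{p_x}f\rangle\ ,\qquad
\langle q_xf\rangle=\sum_{x'}\Gamma_{xx'}
\big\langle\partial_{q_{x'}}f-\lambda q_{x'}^3f\big\rangle\ .
$$
Hence $b_{n,s}\le(n-1)b_{n-2,s}+b_{n-1,s+1}+\lambda b_{n+2,s}$ for
$n\ge1$. Put $K=n_\eps+1$, and iterate until either $n=0$ or $K$
factors $\lambda$ have appeared. By (\ref{e:apriori}),
\begin{equation}\label{e:SD}
b_{n,s}\le C\Big(\sum_ia_i+\lambda^K\fs\Big)\ ,
\end{equation}
where the sum is over $s\le i\le s+n+2K$ with $i\equiv n+s\pmod 2$.

Consider now $F(z')\equal\langle X(z+z')\rangle$, the mean being taken
over $z$. It is a translation invariant polynomial of range at most
$R$, and $|F_s|_\infty$ is comparable with $a_s$. The time derivative
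of $z\mapsto X(z+z')$ has zero mean. Expanding $(q_x+q'_x)^3$, we
therefore find
$$
LF(z')=\langle(LX)(z+z')\rangle+3\lambda\sum_x
\big\langle(q_x^2q'_x+q_xq_x'^2)\,\partial_{p_x}X(z+z')\big\rangle\ .
$$
A given monomial of degree $s$ in $z'$ receives contributions from at
most $s$ sites $x$. So its coefficient in the last sum is
$O(b_{2,s}+b_{1,s-1})$. By (\ref{e:apriori}) and (\ref{e:SD}),
\begin{equation}\label{e:LF}
|(LF)_s|_\infty\le C\Big(\fd+\lambda\sum_{i=s}^{s+2K+2}a_i
+\lambda^K\fs\Big)\ .
\end{equation}
Since $(LF)_s=L_0F_s+\lambda L_1F_{s-2}$, part i) of
Lemma~\ref{l:rigid} gives, for $s\ne2$ and with $a_{-1}=a_0=0$,
\begin{equation}\label{e:rec}
a_s\le R^C\Big(\fd+\lambda a_{s-2}+\lambda\sum_{i=s}^{s+2K+2}a_i
+\lambda^K\fs\Big)\ .
\end{equation}
With (\ref{e:apriori}), this shows that
\begin{equation}\label{e:as}
a_s\le R^C(\fd+\lambda\fs)\qquad\mbox{for }s\ne2\ .
\end{equation}
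Induction on $j$ in (\ref{e:rec}), starting from (\ref{e:apriori}),
also shows that $a_s\le R^C(\fd+\lambda^j\fs)$ for $s\ge2j+2$ and
$0\le j\le n_\eps$. Inserting this in (\ref{e:LF}) gives
$|(LF)_{2j+2}|_\infty\le R^C(\fd+\lambda^{j+1}\fs)$. By part ii) of
Lemma~\ref{l:rigid},
$$
|F_2-\gamma H_2|_\infty\le
R^C\left(\lambda\fs+\lambda^{-n_\eps}\fd\right)\ .
$$

Here $\gamma=\langle\partial_{p_0}^2X\rangle=N^{-1}\Cov(X,p\cdot p)$.
We use the virial identity
$$
p\cdot p=H+\tfrac12L(q\cdot p)+\tfrac\lambda4\sum_xq_x^4\ .
$$
Since $X$ is uncorrelated with $H$ and $L$ is antisymmetric,
(\ref{e:BL}) gives $|\gamma|\le C(\fd+\lambda\fs)$. Thus $a_2$ is
bounded by the r.h.s. of (\ref{e:goal}). By (\ref{e:as}) the same holds
for the other $a_s$, and (\ref{e:SD}) with $s=0$ proves (\ref{e:goal}).

Finally, $\Cov(X,\Theta^\perp)=\Cov(X,\Theta)$. So (\ref{e:fixed2})
follows from (\ref{e:fixed}) and Lemma~\ref{l:theta}.
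\qed

\section{Optimality at weak coupling}\label{s:weak}

We prove Theorem~\ref{t:weak}, in the original variables. Put
$V=\frac12q\cdot Aq$ and $X_0=\sum F(h_x)$, and let
$\langle\cdot\rangle_0$ be the mean for $\eps=0$. The symbol $o(1)$
refers to $\eps\to0$, uniformly in $N$, all the other data being fixed.

\subsection{Reduction to the uncoupled measure}

Let $u$ be a smooth function of a fixed finite set of sites, with
derivatives of polynomial growth, and let $u_x$ be its translates. By
(\ref{e:BL}),
$\partial_\eps\langle u\rangle=-\beta N^{-1}\Cov(\sum u_x,V)$ is bounded
uniformly in $N$. Hence
\begin{equation}\label{e:mean}
\langle u\rangle=\langle u\rangle_0+o(1)\ .
\end{equation}
If $u$ is bounded and depends on two adjacent sites, we also have
\begin{equation}\label{e:var0}
\sigma_{\sum u_x}\le5\sqrt N\left(\langle u^2\rangle_0^{1/2}+o(1)\right).
\end{equation}
Indeed, divide the bonds into five classes, so that the bonds of each
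class are disjoint and not adjacent. Given the sites outside the bonds
of a class, the corresponding $u_x$ are independent. Their conditional
variances contribute at most $N\langle u^2\rangle$. The conditional
mean of $u_x$ depends on two neighbouring positions. Its derivatives
are $\beta\eps$ times conditional covariances of $u_x$ with a position,
so they are $O(\eps)$. By (\ref{e:BL}), the sum of the conditional
means has variance $O(N\eps^2)$.

\subsection{The resonant test function}

The orbit of amplitude $a$ of a single oscillator is
$q=a\,\mathrm{cn}(\sqrt{1+a^2}\,t,\mathsf k)$, with
$\mathsf k^2=a^2/(2+2a^2)$. In terms of the angle variable $\theta$,
the Fourier series of $\mathrm{cn}$ \cite[22.11.2]{DLMF} reads
$$
q=\sum_{l\ \rm odd}Q_l(h)\cos l\theta\ ,\qquad
Q_l=\frac{2\pi a}{\mathsf k\,\mathsf K}\,
\frac{\mathsf q^{l/2}}{1+\mathsf q^l}\ .
$$
Here $\mathsf K$ is the complete elliptic integral and $\mathsf q$ is
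the nome. As $h\to0$ one has $\mathsf K\to\pi/2$ and
$\mathsf q\sim h/16$. Thus $Q_l(h)\ge(ch)^{l/2}$ for small $h$ and all
odd $l$. Also $p=\nu(h)\,\partial_\theta q$.

Let $j$ be an odd integer nearest to $\sqrt{\beta/\log\beta}$, and let
$0<\delta\le1/(10M)$. Put
$$
\Delta=j\nu(h_1)-(j+2)\nu(h_2)\ ,\qquad
\phi=j\theta_1-(j+2)\theta_2\ .
$$
Fix a smooth function $\chi_0$ with values in $[0,1]$, supported in
$[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let
$\chi=\chi_0(\Delta/\delta)\chi_0(2jh_2-3)$ for $h_1\le6/j$, and
$\chi=0$ otherwise. Since $\nu=1+\frac34h+O(h^2)$, for large $\beta$
the support of $\chi$ lies in the region
$$
1/j\le h_2\le2/j\ ,\qquad 2/j\le h_1-h_2\le3/j\ .
$$
So $g\equal\chi\sin\phi$ is smooth, the energies on its support are
below $\beta^{-1/3}$, and
$$
\kappa^2\equal\langle\chi^2\rangle_0\ge c\,\delta j^{-2}e^{-8\beta/j}\ .
$$

Let $G$ be the sum of the translates of $g$. We have
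$[g,h_1+h_2]=\Delta\chi\cos\phi$, and $\sigma_{[G,V]}=O(\sqrt N)$ by
(\ref{e:BL}). So (\ref{e:var0}) gives
\begin{equation}\label{e:G}
\sigma_G\le5\sqrt N(\kappa+o(1))\ ,\qquad
\sigma_{[G,H]}\le5\sqrt N(\delta\kappa+o(1))\ .
\end{equation}

Next, $[X_0,H]=-\eps\sum_xF'(h_x)p_x(Aq)_x$. The terms with $x\ne1,2$
are odd in $p_x$, hence orthogonal to $g$. We apply (\ref{e:mean}) to
the other two terms and average over the angles. This gives
$$
\frac{\langle G[X_0,H]\rangle}{\eps N}=-\frac14\Big\langle\chi\,
Q_j(h_1)Q_{j+2}(h_2)\,B\Big\rangle_0+o(1)\ ,
$$
where
$$
B=j\nu(h_1)\big(F'(h_1)-F'(h_2)\big)+\Delta F'(h_2)\ .
$$
On the support of $\chi$, the first term of $B$ has constant sign and
modulus at least $1$, while the second is at most $1/10$. Therefore
$$
|\langle G[X_0,H]\rangle|\ge\eps N\left((c/j)^{j+1}\kappa^2-o(1)\right).
$$

By the invariance of the measure,
$$
\Cov(G,[X,H])=\langle G[X_0,H]\rangle-\Cov([G,H],X-X_0)\ .
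$$
With (\ref{e:G}) and the hypothesis on $X-X_0$, we obtain
$$
\|[X,H]\|\ge\frac{\eps\sqrt N}5
\left((c/j)^{j+1}\kappa-5M\delta-o(1)\right)\ .
$$
By the choice of $j$, one has $(c/j)^{j+1}\kappa\ge b\sqrt\delta$, with
$b=\exp(-C\sqrt{\beta\log\beta})$. Take $\delta=(b/10M)^2$. The last
bracket is then at least $b^2/(20M)-o(1)$, which proves (\ref{e:weak}).
\qed

\section{Conclusions}\label{s:concl}

The Klein Gordon lattice has a local adiabatic invariant with stability
time $e^{c\Phi}$, in any dimension and for all small $\eps$ and
$1/\beta$. For the chain, the order of $\Phi$ cannot be improved either
as $\beta\to\infty$ at fixed coupling or as $\eps\to0$ at fixed low
temperature, within the classes of Theorems~\ref{t:fixed}
and~\ref{t:weak}. In particular, the suggestion in \cite{CM} that only
$1/\beta$ matters, if read as a stretched exponential bound at fixed
coupling, fails for local invariants.

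Two questions remain open. We expect $\Phi$ to be optimal also when
$\eps$ and $1/\beta$ vanish together, for instance along
$\eps=\beta^{-a}$. Our converse theorems do not cover this case,
because their constants are not uniform enough. Furthermore, we have no
upper bound on the true relaxation time. That would require a proof of
the decay of time correlations for the Hamiltonian dynamics.

\appendix
\section{Estimates for the construction of the adiabatic
invariant}\label{a:aver}

\textbf{Proof of Lemma~\ref{l:aver}.} Since $U_{\theta,t}$ preserves
brackets, (\ref{e:bracket}) holds for the norms $|\cdot|_\alpha$ too.
The Cauchy formula in $t$ gives
\begin{equation}\label{e:cauchy}
|[f,Z]|_{\alpha-\delta}\le\frac{|f|_\alpha}{\delta\tau}\ .
\end{equation}
One has $[\overline f,I]=0$ and $|\overline f|_\alpha\le|f|_\alpha$.
The equation $[\chi,I]=f-\overline f$ is solved by
$$
\chi=\frac1{2\pi}\int_0^{2\pi}(\theta-\pi)\,U_{\theta,0}f\,\dif\theta\ ,
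\qquad|\chi|_\alpha\le2|f|_\alpha\ .
$$
Let $\mathcal L=[\cdot,\chi]$. Applying (\ref{e:bracket}) $k$ times,
each with a loss $\delta/k$, we get
\begin{equation}\label{e:lie}
\frac1{k!}\,|\mathcal L^kf|_{\alpha-\delta}\le
\left(\frac{6e|\chi|_\alpha}\delta\right)^k|f|_\alpha\ .
\end{equation}

Let $n=\lfloor c_0\tau\rfloor$, with $c_0$ small. Put $\delta_0=1/16$
and $\delta_j=1/(16n)$ for $1\le j<n$. Put $\alpha_0=1$ and
$\alpha_{j+1}=\alpha_j-\delta_j$, so that $\alpha_n\ge7/8$. We
construct Hamiltonians $H^{(j)}=I+Z+K_j+W_j$ such that
$$
[K_j,I]=0\ ,\qquad|K_j|_{\alpha_j}\le2\mu\ ,\qquad
\mu_j\equal|W_j|_{\alpha_j}\le2^{-j}\mu\ .
$$
We start from $K_0=0$ and $W_0=W$. Let $\chi_j$ be the solution above
for $f=W_j$, let $\mathcal L_j=[\cdot,\chi_j]$, and put
$H^{(j+1)}=e^{\mathcal L_j}H^{(j)}$. Since
$\mathcal L_jI=\overline W_j-W_j$, we can take
$K_{j+1}=K_j+\overline W_j$ and
$$
W_{j+1}=\sum_{k\ge0}\frac{\mathcal L_j^k[Z,\chi_j]}{(k+1)!}
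+\sum_{k\ge1}\frac{\mathcal L_j^k(K_j+W_j)}{k!}
+\sum_{k\ge1}\frac{\mathcal L_j^k(\overline W_j-W_j)}{(k+1)!}\ .
$$
As $\mu\le1/\tau$, the ratio $\mu_j/\delta_j$ is small if $c_0$ is
small and $\tau$ is large. So (\ref{e:cauchy}) and (\ref{e:lie}), each
with a loss $\delta_j/2$, give
$$
\mu_{j+1}\le\frac{C\mu_j}{\delta_j}\left(\frac1\tau+\mu\right)
\le\frac{C\mu_j}{\delta_j\tau}\le\frac{\mu_j}2\ .
$$
This closes the induction. It also gives $\mu_1\le C\mu/\tau$, whence
$\sum_{j\ge1}\mu_j\le C\mu/\tau$.

Let $T_j=e^{-\mathcal L_0}\cdots e^{-\mathcal L_{j-1}}$, with $T_0$ the
identity. For $1/8\le\alpha\le7/8$, (\ref{e:lie}) shows that $T_j$ maps
the norm $|\cdot|_\alpha$ to the norm $|\cdot|_{\alpha-1/8}$ with bound
$\prod_i(1+C\mu_i/\delta_i)\le C$. Define $Y=T_nI-I$. Since
$T_nH^{(n)}=H$ and $T_n$ preserves brackets,
$$
[I+Y,H]=T_n[I,W_n]\ .
$$
Since $|I|_1=\|I\|_1\le C$, the r.h.s. has norm at most $C2^{-n}\mu$ at
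$\alpha=1/2$. Finally,
$$
Y=\sum_{j<n}T_j\left(e^{-\mathcal L_j}-1\right)I
=\sum_{j<n}T_j\sum_{k\ge0}
\frac{(-\mathcal L_j)^k}{(k+1)!}\left(W_j-\overline W_j\right)\ .
$$
The term $j=0$ is $W-\overline W+O(\mu^2)$, and the other terms sum to
$O(\mu/\tau)$. All the operations preserve reality and the lattice
symmetries.
\qed

\section{Technical proofs}\label{a:tech}

\subsection{Proof of Lemma~\ref{l:ampl}}

Put $\zeta=e^{ik}$, and consider the connected Riemann surface
$$
\mathcal C=\left\{(\zeta,w)\in\mathbb C^*\times\mathbb C:\
w^2=1+2\eps-\eps(\zeta+\zeta^{-1})\right\}\ .
$$
With $\zeta_S=\prod_{i\in S}\zeta_i$, the quantities
$D_S=1+2\eps-\eps(\zeta_S+\zeta_S^{-1})-w_S^2$ and $\Psi$ are
holomorphic on $\mathcal C^s$.

Let $m=s-2$. Given $P_1,\dots,P_m\in\mathcal C$, put
$\zeta_0=\prod_{i\le m}\zeta_i$ and $w_0=\sum_{i\le m}w_i$. The set
$\mathcal U\subset\mathcal C^m$ where $\zeta_0\ne1$ and $w_0\ne0$ is
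connected. Two points $(\zeta,w)$ and $(\zeta',w')$ of $\mathcal C$
complete a resonance when $\zeta\zeta'=1/\zeta_0$ and $w+w'=-w_0$.
Subtracting the equations of the two points, we get on $\mathcal U$
$$
w=-\frac{w_0}2+\frac{\eps(1-\zeta_0)}{2w_0}
\left(\zeta-\frac1{\zeta_0\zeta}\right)\ .
$$
So the completions correspond to the roots of a quartic polynomial in
$\zeta$, whose leading and constant coefficients do not vanish. The
product of the values of $\Psi$ on the four completions, counted with
multiplicity, is holomorphic on $\mathcal U$. If the lemma were false,
this product would vanish on an open set of real $(k_1,\dots,k_m)$,
hence on all of $\mathcal U$. It is therefore enough to find one point
of $\mathcal U$ where $\Psi\ne0$ on every completion.

Take $w_i=y^{e_i}$ with $y\to+\infty$, where $e_1=2$ and $e_i=1$ for
$2\le i\le m$. Take the large root $\zeta_i\sim-w_i^2/\eps$. Put
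$e_S=\sum_{i\in S}e_i$ and $n=m+1$, which is odd and at least $5$. Then
$\zeta_0\sim\eps^{-m}y^{2n}$ and $w_0\sim y^2$.

Consider any completion, with $|\zeta|\le|\zeta'|$, say. Then
$\zeta=O(y^{-n})$, so $|w|\ge cy^{n/2}$, which is much larger than
$|w_0|$. Hence $w'\sim-w$, and $\zeta'+1/\zeta'\sim1/\zeta$. As
$\zeta\zeta'\to0$, this forces $\zeta'\sim\zeta$. So, for a sign
$\kappa=\pm1$,
$$
\zeta\sim\zeta'\sim\kappa\,\eps^{m/2}y^{-n}\ ,\qquad
w^2\sim w'^2\sim-\kappa\,\eps^{1-m/2}y^n\ .
$$

There are two kinds of splittings $S,S^c$. If the last two indices are
on the same side, we may assume $S\subset\{1,\dots,m\}$. Then $|S|$ is
odd, $e_S\ge3$ and $w_S^2=O(y^4)$, so
$$
D_S\sim-\eps\zeta_S\sim\eps^{1-|S|}y^{2e_S}\ .
$$
If they are on opposite sides, $S$ contains some of the first $m$
indices but not all of them. Then $\zeta_S^{\pm1}=o(y^n)$, so
$$
D_S\sim-w^2\sim\kappa\,\eps^{1-m/2}y^n\ .
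$$
In particular no $D_S$ vanishes for large $y$.

A tree with $l$ edges of the second kind thus contributes to
$\mathcal A$ a term asymptotic to $\kappa^lc\,y^{-\nu}$, with $c>0$.
Since $n$ is odd, the integer $\nu$ has the parity of $l$. So all the
trees with the smallest $\nu$ contribute with the same sign, and
$\mathcal A\ne0$ for large $y$.
\qed

\subsection{Proof of Lemma~\ref{l:interp}}

By compactness there is an integer $\nu$ such that, at each point of
the cube, some derivative of $\psi$ of order at most $\nu$ has modulus
at least $c$. We use Taylor's formula and the equivalence of norms on
the polynomials of degree at most $\nu$. They show that every subcube
of small side $\varrho^2$ contains a point where
$|\psi|\ge c\varrho^{2\nu}$. Hence
$$
\sup|\phi|\le C\left(\varrho^{-2\nu}\sup|\psi\phi|
+\varrho^2\|\phi\|_{C^2}\right)\ .
$$
Taylor's formula also gives
$\sup|\nabla\phi|\le C(\varrho^{-1}\sup|\phi|+\varrho\|\phi\|_{C^2})$.
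The two bounds prove the lemma for small $\varrho$. For the other
values of $\varrho$ it is trivial.
\qed

\end{document}
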